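\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\bb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Quotients of almost-simple algebraic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of odd characteristic, we sharpen the structure theorem of Bouarroudj and Zubkov for strongly almost-simple supergroups and extend it to all smooth connected non-split supergroups. We then determine all quotients of weakly almost-simple supergroups. A smooth connected supergroup is such a quotient if and only if it is itself weakly almost-simple, or none of its nontrivial quotients has a restricted Lie superalgebra generated by the odd component. In particular, every smooth connected affine algebraic group occurs.
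\end{abstract}
\maketitle

\section*{Introduction}

The aim of this paper is to describe the quotients of almost-simple supergroups over an algebraically closed field $\Bbbk$ of characteristic $p>2$. Bouarroudj and Zubkov \cite{BZ} introduced two notions of almost-simplicity for a smooth connected non-commutative supergroup $\bb G$ with trivial solvable radical. It is a \emph{WAS-supergroup} if it has no smooth connected normal supersubgroups other than $e$ and $\bb G$, and a \emph{SAS-supergroup} if all its proper normal supersubgroups are finite. In characteristic zero each condition means that the Lie superalgebra $\mf G$ is simple. In characteristic $p$ the first class is larger: it contains every smooth connected supergroup with simple Lie superalgebra, whereas the even part $G$ of a SAS-supergroup must be an almost-simple group \cite[Proposition 2.7]{BZ}.

The structure theory of \cite{BZ} is summed up in Proposition 2.21 and Theorem 2.31 there. Let $\bb G$ be SAS and not purely even, and exclude the type $\mathrm G_2$ when $p=3$. Then $\bb G$ has a normal infinitesimal supersubgroup $\bb H$ of height at most one, such that $\bb L=\bb G/\bb H$ is SAS, is not purely even, and satisfies one of the following:
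\begin{enumerate}
\item[(a)] $[\mf L_\od,\mf L_\od]$ is the one-dimensional center of $\mf L_\ev$;
\item[(b)] $[\mf L,\mf L]$ lies in every nonzero superideal of $\mf L$;
\item[(c)] $[\mf L_\od,\mf L_\od]=[\mf L_\ev,\mf L_\ev]\neq\mf L_\ev$.
\end{enumerate}
Bouarroudj and Zubkov pose the problem of describing Lie superalgebras with the property (b). They ask whether it forces $[\mf L,\mf L]$ to be simple, in general or for SAS-supergroups, and they leave WAS-supergroups for later study. Zubkov \cite{Z} has since described the supergroups with even part $\mathrm{SL}_2$, $\mathrm{PSL}_2$ or $\mathrm{GL}_2$. Among them are infinitely many WAS-supergroups with Lie superalgebra $\mf{sl}(2|1)$.

Our first result, Theorem \ref{structure}, removes almost-simplicity from the hypotheses of the structure theorem. For any smooth connected non-split $\bb G$ there is a normal $\bb H$ of height at most one, such that $\bb L=\bb G/\bb H$ is non-split and either $[\mf L_\od,\mf L_\od]$ centralizes $\mf L_\od$, or
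\[\mf s\otimes\Lambda(n)\subseteq\mf G/\mf H\subseteq\mf{Der}(\mf s\otimes\Lambda(n))\]
for a simple Lie superalgebra $\mf s$ and a Grassmann algebra $\Lambda(n)$. If $\bb G$ is SAS, then $n=0$. Thus (b) and (c) are replaced by the single statement $\mf s\subseteq\mf G/\mf H\subseteq\mf{Der}(\mf s)$, and $\mathrm G_2$ is no longer an exception. We also describe the non-solvable Lie superalgebras of smooth supergroups that satisfy (b). The derived superideal is simple for SAS-supergroups, but need not be simple for WAS-supergroups (Corollary \ref{question} and Example \ref{small}).

For WAS-supergroups we determine all quotients. Call a smooth connected supergroup \emph{oddly generated} if its Lie superalgebra is generated by the odd component under the bracket and the $p$-th power map. Our main result, Theorem \ref{main}, states that the following conditions on a smooth connected supergroup $\bb K$ are equivalent:
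\begin{enumerate}
\item $\bb K\simeq\bb G/\bb H$, where $\bb G$ is WAS and $\bb H$ is not \'etale;
\item $\bb K$ has no nontrivial oddly generated quotient.
\end{enumerate}
Hence every smooth connected affine algebraic group is a quotient of a WAS-supergroup, while $\mathrm{GL}(m|n)$, with $m,n\geq1$ and $m+n\geq 3$, is one exactly when $p\mid(m-n)$. The answer does not change if $\mf G$ is required to be semisimple. In fact, given any smooth connected supergroup with simple Lie superalgebra $\mf S$, one can arrange that $\mf S\otimes\Lambda(n)$ is the only minimal superideal of $\mf G$, for some $n$.

Finally, Theorem \ref{even} is the counterpart of \cite[Proposition 2.7]{BZ} for WAS-supergroups. The maximal reductive quotient of the even part can be any non-commutative reductive group, and $K\times\mathrm G_m$ is the even part of a WAS-supergroup for every non-solvable smooth connected group $K$. A list of WAS-supergroups would therefore contain a list of all smooth connected unipotent groups.

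The proof of the main theorem has two steps. First we cover $\bb K$ by a smooth supergroup so that the image of the differential is as small as possible. This adapts the wreath product embedding of Krasner and Kaloujnine \cite{KK}. Then we form a supergroup of maps from a purely odd vector space into the covering, and let these maps act on the vector space itself through the Frobenius morphism. The Lie superalgebra does not detect this action, but the normality criterion does.

We do not list the simple Lie superalgebras $\mf s$ that occur above. Also, we decide which algebraic groups are quotients of WAS-supergroups by \emph{finite} supersubgroups only for groups with a nontrivial character. Example \ref{no finite} shows that the same answer fails without this hypothesis.

\section{Basic definitions and results}

All supergroups are affine and algebraic over $\Bbbk$, and supersubgroups are closed but not necessarily smooth. As in \cite{BZ}, the even part and the Lie superalgebra of $\bb G,\bb H,\ldots$ are denoted by $G,H,\ldots$ and $\mf G,\mf H,\ldots$. Smoothness and connectedness of $\bb G$ are equivalent to those of $G$. The first Frobenius kernel is $\bb G_1$. Simple Lie superalgebras are non-abelian, and reductive groups are smooth and connected.

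The functor $\bb G\mapsto(G,\mf G_\od)$ is an equivalence onto the category of \emph{Harish-Chandra pairs} \cite{MS,MZ2}. Such a pair consists of an algebraic group $G$ and a finite dimensional $G$-module $V$ with an equivariant symmetric bracket $V\times V\to\Lie(G)$ satisfying $[[v,v],v]=0$. The \emph{normality criterion} says that a subpair $(H,W)$ is normal exactly when $H\unlhd G$, the subspace $W$ is a $G$-submodule, $H$ acts trivially on $V/W$, and $[V,W]\subseteq\Lie(H)$. The quotient is then $(G/H,V/W)$, and the product of two normal subpairs is $(HH',W+W')$ (see \cite[Section 1]{BZ}).

In particular, a quotient morphism is always surjective on odd components. Comparing dimensions of even parts, we obtain the \emph{smoothness criterion}: a morphism of smooth connected supergroups has surjective differential if and only if it is a quotient morphism with smooth kernel.

A supergroup is \emph{split} if $[\mf G_\od,\mf G_\od]=0$. A split WAS-supergroup is purely even, since $(e,\mf G_\od)$ is normal. We use the following known results.
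\begin{enumerate}
\item[(F1)] A smooth connected supergroup is solvable if and only if its even part is \cite[Corollary 6.4]{MZ1}.
\item[(F2)] A smooth connected supergroup $\bb G$ is SAS if and only if $G$ is almost-simple, the $G$-module $\mf G_\od$ has no nonzero trivial quotient, and the bracket on $\mf G_\od$ has zero kernel \cite[Proposition 2.7]{BZ}.
\item[(F3)] If $G$ is an almost-simple group, then a nonzero solvable ideal of $\Lie(G)$ is one-dimensional and equals the center \cite[Proposition 2.18]{BZ}.
\item[(F4)] Every supergroup $\bb G$ contains a closed supersubscheme $X$ through $e$, with $\Bbbk[X]\simeq\Lambda(\mf G_\od^*)$, such that the multiplication $X\times G\to\bb G$ is an isomorphism \cite[Theorem 4.5]{M}.
\end{enumerate}

Let $\bb G$ be smooth and connected. A superideal of $\mf G$ is \emph{stable} if it is a $G$-submodule, which can be checked on $G(\Bbbk)$. It is a \emph{$p$-superideal} if its even component is closed under $x\mapsto x^{[p]}$. By \cite[II, \S7]{DG} and the normality criterion, stable $p$-superideals correspond bijectively to normal supersubgroups of height at most one. The \emph{$p$-closure} $\mf I_p$ of a superideal $\mf I$ is spanned by $\mf I$ and the iterated $p$-th powers of its even elements. It is a $p$-superideal with the same centralizer as $\mf I$, and it is stable if $\mf I$ is. We use the same terms in quotients of $\mf G$ by stable $p$-superideals. Set
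\[\mf O(\bb G)=([\mf G_\od,\mf G_\od]\oplus\mf G_\od)_p .\]
Thus $\bb G$ is oddly generated when $\mf O(\bb G)=\mf G$. The term is used in characteristic zero, without the $p$-closure, in \cite{SSV}.

\begin{lm}\label{odd}
Let $\bb G$ be smooth and connected. A quotient $\bb G/\bb M$ is oddly generated if and only if $\bb M$ is smooth and $\mf M+\mf O(\bb G)=\mf G$.
\end{lm}
\begin{proof}
The differential of the quotient morphism maps $\mf O(\bb G)$ onto $\mf O(\bb G/\bb M)$. Now apply the smoothness criterion.
\end{proof}

Let $\Lambda=\Lambda(n)$ have odd generators $\xi_i$, partial derivatives $\partial_i$ and augmentation ideal $\Lambda^+$. Let $X$ be the pointed superscheme with $\Bbbk[X]=\Lambda$. For a supergroup $\bb D$, the maps $X\to\bb D$ form the supergroup $\bb D^X:R\mapsto\bb D(R\otimes\Lambda)$, with Lie superalgebra $\mf D\otimes\Lambda$. Evaluation at the base point gives $\bb D^X=\bb D\ltimes\bb D^X_*$, where $\bb D$ consists of the constant maps and $\bb D^X_*$ of the \emph{based} ones.

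\begin{lm}\label{maps}
For any supergroup $\bb D$, smooth or not, $\bb D^X_*=(\bb D_1)^X_*$. This supergroup is smooth and connected, and its even part is unipotent.
\end{lm}
\begin{proof}
A based map is a morphism $\Bbbk[\bb D]\to R\otimes\Lambda$ taking the augmentation ideal into $R\otimes\Lambda^+$. An even element of $R\otimes\Lambda^+$ is a sum of commuting elements of square zero, so its $p$-th power vanishes. Hence the morphism factors through $\Bbbk[\bb D_1]$. By (F4), this superalgebra has the form $\Bbbk[y_1,\ldots,y_r]/(y_1^p,\ldots,y_r^p)\otimes\Lambda(s)$. Its generators may be sent to arbitrary elements of $R\otimes\Lambda^+$ of the right parity, so $\bb D^X_*$ is an affine superspace. Finally, if $M$ is a faithful $\bb D$-supermodule, then $\bb D^X_*$ acts faithfully on $M\otimes\Lambda$ and trivially on the factors of its $\Lambda^+$-adic filtration.
\end{proof}

\begin{lm}\label{constant}
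Let $\mf D$ be a Lie superalgebra and $\mf A\neq0$ a subsuperspace of $\mf D\otimes\Lambda$. Let $\mf A(0)\subseteq\mf D$ be the space of constant terms of its elements.
\begin{enumerate}
\item Suppose that for each $i$ the space $\mf A$ is invariant under an operator $\partial_i+A_i$, where $A_i$ preserves the $\Lambda^+$-adic filtration. Then $\mf A(0)\neq0$.
\item Let $\mf I=[\mf I,\mf I]$ be a superideal of $\mf D$, such that $\mf I\subseteq\mf A(0)$ and $[\mf A,\mf I\otimes\Lambda]\subseteq\mf A$. Then $\mf I\otimes\Lambda\subseteq\mf A$.
\end{enumerate}
\end{lm}
\begin{proof}
If the lowest term of $a\in\mf A$ has degree $j>0$, then the lowest term of some $(\partial_i+A_i)a$ has degree $j-1$. This proves (1). In (2), the space $[\mf A,\mf I\otimes\Lambda^j]$ lies in $\mf I\otimes(\Lambda^+)^j$ and projects onto $\mf I\otimes\Lambda^j$. Use descending induction on $j$.
\end{proof}

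\section{Quotients by infinitesimal supersubgroups}

The next lemma is a version of Block's theorem \cite{B}, whose super analogue is due to Kac and Cheng \cite{K,C}. For supergroups in characteristic zero see \cite{GZ}. We give a direct proof, in which the smoothness of $G$ rules out even truncated variables.

\begin{lm}\label{block}
Let $\bb G$ be smooth and connected, let $\bb H$ be normal of height at most one, and set $\mf F=\mf G/\mf H$. Let $\mf I$ be minimal among the nonzero stable superideals of $\mf F$, and suppose that it is not abelian. Then $\mf I$ is a minimal superideal, and $\mf I\simeq\mf s\otimes\Lambda(n)$ with $\mf s$ simple. If $\bb G$ is SAS, then $n=0$.
\end{lm}
\begin{proof}
We have $\mf I=[\mf I,\mf I]$, so the quotient of $\mf I$ by any of its maximal superideals is simple. There are finitely many of these superideals, since $\mf I$ maps onto the direct sum of the quotients by any finite set of them. As $G$ is smooth and connected, each of them is $G$-invariant.

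Fix one of them, $\mf J$, and put $\mf s=\mf I/\mf J$. The normalizer $\mf E$ of $\mf J$ in $\mf F$ is $G$-invariant and contains $\mf F_\ev+\mf I$. The largest superideal of $\mf F$ inside $\mf J$ is stable, hence zero. Choose odd elements $w_1,\ldots,w_n$ forming a basis of $\mf F$ modulo $\mf E$. Each $\gamma_i=1+\ad(\xi_i\otimes w_i)$ is an automorphism of $\Lambda\otimes\mf F$. Set $\gamma=\gamma_1\cdots\gamma_n$ and consider the homomorphism
\[\Phi:\mf I\to\Lambda\otimes\mf s,\qquad \Phi(x)=\gamma(1\otimes x)\bmod\Lambda\otimes\mf J .\]
If $\Phi(x)=0$, then every monomial $w_{i_1}\cdots w_{i_r}$ with $i_1<\dots<i_r$ and $r\geq0$ takes $x$ into $\mf J$. These monomials span $\mathrm U(\mf F)$ as a left $\mathrm U(\mf E)$-module. Hence $\mathrm U(\mf F)x\subseteq\mf J$, and $x=0$.

To prove surjectivity, filter $\Phi(\mf I)$ by the powers of $\Lambda^+$. The associated graded subalgebra of $\Lambda\otimes\mf s$ has $\mf s$ in degree zero. In degree one it has the $\mf s$-subsupermodule
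\[\Big\{\sum_i\xi_i\otimes([w_i,x]+\mf J)\ \Big|\ x\in\mf J\Big\}\subseteq\Lambda^1\otimes\mf s .\]
If this inclusion were proper, Schur's lemma would give scalars $c_i$, not all zero, with $[\sum c_iw_i,\mf J]\subseteq\mf J$. This contradicts the choice of the $w_i$. The degrees zero and one generate $\Lambda\otimes\mf s$, so $\Phi$ is an isomorphism.

In particular, $\mf J\simeq\Lambda^+\otimes\mf s$ is nilpotent. A nonzero superideal $\mf A\subseteq\mf I$ of $\mf F$ is not contained in $\mf J$, so $\mf A+\mf J=\mf I$. Then $\mf I/\mf A$ is nilpotent and perfect, hence zero.

Let $\bb G$ be SAS. The space $\mf J_\ev$ is a $G$-invariant nilpotent subalgebra of $\Lie(G/H)$, hence a solvable ideal. By (F3) its dimension is at most one. If $n\geq2$, it contains $\xi_1\xi_2\otimes\mf s_\ev+\xi_1\otimes\mf s_\od$, a contradiction. If $n=1$, then $\mf F/\mf E$ is a one-dimensional quotient of the $G$-module $\mf G_\od$. It is trivial because $G$ is almost-simple, and this contradicts (F2).
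\end{proof}

\begin{theorem}\label{structure}
Let $\bb G$ be a smooth connected non-split supergroup. There is a normal supersubgroup $\bb H$ of height at most one, such that $\bb L=\bb G/\bb H$ is non-split, the bracket on $\mf L_\od$ has zero kernel, and exactly one of the following holds:
\begin{enumerate}
\item $[[\mf L_\od,\mf L_\od],\mf L_\od]=0$;
\item the image $\mf F=\mf G/\mf H$ of $\mf G$ in $\mf L$ has a unique minimal superideal $\mf I\simeq\mf s\otimes\Lambda(n)$, where $\mf s$ is simple. Moreover, $\mf F$ embeds in $\mf{Der}(\mf I)$ and $[\mf L_\od,\mf L_\od]\subseteq\mf I_p$.
\end{enumerate}
If $\bb G$ is SAS, then so is $\bb L$. In that case $[\mf L_\od,\mf L_\od]$ is the one-dimensional center of $\mf L_\ev$ in $(1)$, and $n=0$ in $(2)$.
\end{theorem}
\begin{proof}
Choose $\mf H$ maximal among the stable $p$-superideals that do not contain $[\mf G_\od,\mf G_\od]$, and put $W=\mf F_\od=\mf L_\od$. Then $[W,W]$ is nonzero and lies in every nonzero stable $p$-superideal of $\mf F$. The kernel of the bracket on $W$ is a purely odd stable $p$-superideal, so it is zero.

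Suppose that $\mf F$ has a nonzero abelian stable superideal $\mf A$. Since $[W,W]\subseteq\mf A_p$, the operators $\ad w$, $w\in W$, anticommute on $\mf A$. Therefore $\mf B=\{a\in\mf A\mid[W,a]=0\}$ is nonzero. It is a stable superideal, so $[W,W]\subseteq\mf B_p$, and (1) follows.

Otherwise, let $\mf I$ be a minimal stable superideal and $\mf Z$ its centralizer. We have $[W,W]\subseteq\mf I_p$. The stable superideal $\mf Z\cap\mf I_p$ is abelian, hence zero. So the stable $p$-superideal $\mf Z$ does not contain $[W,W]$, and $\mf Z=0$. Thus $\mf F\subseteq\mf{Der}(\mf I)$ and every nonzero superideal meets $\mf I$. Lemma \ref{block} gives (2). The two cases exclude each other, since in (1) the superideal $[W,W]$ is abelian.

The statements about SAS-supergroups follow from (F2), (F3) and Lemma \ref{block}.
\end{proof}

\begin{rem}
This contains \cite[Theorem 2.31]{BZ}. Indeed, let $\bb G$ be SAS, and not of type $\mathrm G_2$ if $p=3$. By \cite[Proposition 2.18]{BZ}, a nonzero proper ideal of $\mf L_\ev$ is its center or its derived ideal, and both are $p$-closed. If $[W,W]\neq\mf L_\ev$, we obtain (a) or (c) of the introduction. If $[W,W]=\mf L_\ev$, then $\mf F=\mf L$ and $\mf L_\ev\subseteq\mf s$. Hence (b) holds, with $[\mf L,\mf L]=\mf s$.
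\end{rem}

\begin{cor}\label{question}
Let $\bb G$ be smooth and connected, with $\mf G$ not solvable. Then $[\mf G,\mf G]$ lies in every nonzero superideal if and only if
\[\mf G\simeq(\Lambda(n)\otimes\mf s+1\otimes\mf d)\oplus\Bbbk\partial_1\oplus\dots\oplus\Bbbk\partial_n\subseteq\mf{Der}(\Lambda(n)\otimes\mf s),\]
where $\mf s$ is simple, $\mf s\subseteq\mf d\subseteq\mf{Der}(\mf s)$ and $[\mf d,\mf d]=\mf s$. If this holds and $\bb G$ is SAS, then $[\mf G,\mf G]$ is simple.
\end{cor}
\begin{proof}
The displayed superalgebras have the stated property by Lemma \ref{constant}. Conversely, the property implies that $\mf I=[\mf G,\mf G]$ is a non-abelian minimal superideal with zero centralizer. Apply Lemma \ref{block} with $\bb H=e$. This proves the last statement.

Keep the notation of that proof. Since $\mf G/\mf I$ is abelian, $\gamma$ is the identity modulo $\Lambda\otimes\mf I$. For $a\in\mf E$ and $x\in\mf I$ we have $\gamma[a,x]=[a,\gamma x]+[\gamma a-a,\gamma x]$. So, modulo inner derivations, $\Phi$ transforms $\ad a$ into $1\otimes\bar a$, where $\bar a$ is the induced derivation of $\mf s$. Differentiating the product $\gamma$ gives
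\[\partial_i(\gamma x)=[u_i,\gamma x],\qquad u_i=\gamma_1\cdots\gamma_{i-1}\big(w_i+\tfrac12\xi_i\otimes[w_i,w_i]\big).\]
As $u_i-\gamma w_i\in\Lambda\otimes\mf I$, the map $\Phi$ transforms $\ad w_i$ into $\partial_i$ modulo inner derivations. It remains to take $\mf d=\{\bar a\mid a\in\mf E\}$.
\end{proof}

\section{Quotients of WAS-supergroups}

\subsection{Inseparable coverings}

The image of the differential of a quotient morphism onto $\bb K$ always contains $\mf O(\bb K)$. We show that this bound is attained by a smooth covering.

\begin{lm}\label{isogeny}
Let $K$ be a smooth connected group and $B$ a normal subgroup of height at most one. There are a smooth connected group $K'$ and an isogeny $\phi:K'\to K$, such that $\ker\phi$ has height at most one and the image of $\mathrm d\phi$ is $\Lie(B)$.
\end{lm}
\begin{proof}
The Frobenius morphism $K\to K^{(1)}$ factors through an isogeny $\psi:K/B\to K^{(1)}$. Its kernel $K_1/B$ has height at most one and order $p^{\dim K-\dim\Lie(B)}$. Hence $\mathrm d\psi$ has rank $\dim\Lie(B)$.

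For $f\in\Bbbk[K/B]\subseteq\Bbbk[K]$, let $f^{(1)}$ be the corresponding function on $K^{(1)}$. Then $\psi^*(f^{(1)})=f^p$ has zero differential on $K/B$. The differentials at $e$ of these $f$, regarded as functions on $K$, span the annihilator of $\Lie(B)$. So the image of $\mathrm d\psi$ is contained in $\Lie(B^{(1)})$, and the two are equal by dimension. Since $\Bbbk$ is perfect, $\psi=\phi^{(1)}$ for an isogeny $\phi$ as required.
\end{proof}

There is no reason for the bracket of a Harish-Chandra pair to lift along $\phi$. We avoid this difficulty by enlarging the kernel.

\begin{pr}\label{cover}
For every smooth connected supergroup $\bb K$ there are a smooth connected supergroup $\bb C$ and a quotient morphism $\pi:\bb C\to\bb K$, with kernel $\bb N$, such that:
\begin{enumerate}
\item $\mathrm d\pi(\mf C)=\mf O(\bb K)$;
\item $N=D\ltimes U$, where $D$ has height at most one and $U$ is smooth, connected and unipotent;
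\item if $\bb K$ is not oddly generated, then $\mf C$ has no nonzero purely odd superideal.
\end{enumerate}
\end{pr}
\begin{proof}
Let $\bb B$ be the normal supersubgroup of height at most one with $\mf B=\mf O(\bb K)$. Take $\phi:K'\to K$ from Lemma \ref{isogeny} and put $D=\ker\phi$. The morphism $\phi:K'_1\to B$ is surjective on Lie algebras. Both coordinate algebras are truncated polynomial algebras, and a minimal system of generators of $\Bbbk[B]$ extends to one of $\Bbbk[K'_1]$. Sending the additional generators to zero, we obtain a morphism of schemes $\sigma:B\to K'_1$ with $\phi\sigma=\mathrm{id}$ and $\sigma(e)=e$.

Write $\bb B=X\times B$ as in (F4). Since $\bb K=\bb BK$ and $\bb B\cap K=B$, the multiplication $X\times K\to\bb K$ is an isomorphism too. On functor points, the formula
\[gx=(g\cdot x)\,c(g,x),\qquad g\in\bb K,\quad x,\ g\cdot x\in X,\quad c(g,x)\in K,\]
defines an action of $\bb K$ on $X$ and a cocycle, $c(gh,x)=c(g,h\cdot x)c(h,x)$. Hence
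\[\bb C=\{(g,f)\in\bb K\times(K')^X\mid\phi\circ f=c(g,-)\}\]
is a supersubgroup of the semidirect product with multiplication
\[(g,f)(h,f')=\big(gh,\ x\mapsto f(h\cdot x)f'(x)\big).\]
Let $\pi$ be the first projection. Its kernel is $D^X$, so (2) follows from Lemma \ref{maps}.

As $X\subseteq\bb B$, the points $c(g,x)$ and $g$ agree in $\bb K/\bb B$. Therefore $\beta_g(x)=c(g,e)^{-1}c(g,x)$ is a based map $X\to B$. Write $f=k'f_*$, with $k'\in K'$ and $f_*$ based. Then $(g,f)\in\bb C$ if and only if $c(g,e)=\phi(k')$ and $\phi\circ f_*=\beta_g$. The first equation says that $g=x_0\phi(k')$ for a unique $x_0\in X$. The second says that $f_*=(\sigma\circ\beta_g)\nu$ for a unique $\nu\in D^X_*$. We obtain an isomorphism of pointed superschemes
\[\bb C\simeq X\times K'\times D^X_*,\qquad\text{under which}\quad\pi(x_0,k',\nu)=x_0\phi(k').\]
By Lemma \ref{maps}, $\bb C$ is smooth and connected. The formula for $\pi$ shows that it is faithfully flat and satisfies (1).

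If $\bb K$ is not oddly generated, then $\mf d=\Lie(D)\neq0$. An odd element $w\in\mf C$ acts on $\mf N=\mf d\otimes\Lambda$ as the constant vector field on $X$ with value $\pm\mathrm d\pi(w)$, plus an operator preserving the filtration. All constant vector fields occur. Let $\mf A$ be a purely odd superideal. It commutes with $\mf d\otimes\Lambda^1$, so $\mathrm d\pi(\mf A)=0$ and $\mf A\subseteq\mf d\otimes\Lambda$. Since $\mf d$ is even, $\mf A(0)=0$. Now $\mf A=0$ by Lemma \ref{constant}(1).
\end{proof}

Call a quotient morphism $\pi:\bb C\to\bb K$ of smooth connected supergroups, with kernel $\bb N$, \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\mathrm d\pi(\mf C)=\mf O(\bb K)$, or equivalently, $\mf N+\mf O(\bb C)=\mf C$;
\item[(A2)] $\bb C$ is the only smooth normal supersubgroup of $\bb C$ whose Lie superalgebra contains $\mf N$.
\end{enumerate}

\begin{lm}\label{admissible}
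If $\bb K$ has no nontrivial oddly generated quotient, then the morphism of Proposition \ref{cover} is admissible.
\end{lm}
\begin{proof}
Let $\bb M\unlhd\bb C$ be smooth with $\mf N\subseteq\mf M$. Since $D$ has height at most one, $D\leq M$. Hence $MN=MU$ is smooth. By (A1) and Lemma \ref{odd}, the quotient $\bb C/\bb M\bb N$ of $\bb K$ is oddly generated, so it is trivial. Thus $\mf C_\od=\mf M_\od+\mf N_\od=\mf M_\od$. Consequently $\mf M\supseteq\mf N+\mf O(\bb C)=\mf C$, and $\bb M=\bb C$.
\end{proof}

\begin{lm}\label{wreath}
Let $\bb C\to\bb K$ be admissible, and let $\bb S$ be smooth and connected with $\mf S$ simple. There is an admissible morphism $\bb C'\to\bb K$, such that $\mf C'$ has a unique minimal superideal, isomorphic to $\mf S\otimes\Lambda(m)$ for some $m$.
\end{lm}
\begin{proof}
Take the direct sum of a faithful finite dimensional $\bb C$-supermodule and its parity shift, and factor out the subsupermodule of even vectors killed by $\mf C_\od$. In the resulting supermodule $V$, the algebra $\mf C_\ev$ acts faithfully on $V_\od$, and no nonzero even vector is killed by $\mf C_\od$. Regard $V$ as a vector supergroup and put $\bb Q=V\rtimes\bb C$. Then no nonzero even element of $\mf Q$ commutes with $\mf Q_\od$, so $\mf Q$ has no nonzero purely even superideal.

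By (F4), $Y=\bb Q/Q$ has a Grassmann coordinate algebra $\Lambda=\Lambda(m)$. The action of $\bb Q$ identifies $\mf Q_\od$ with the tangent space of $Y$. The kernel of the action of $\mf Q$ on $\Lambda$ is therefore purely even, hence zero. Put $\bb C'=\bb S^Y\rtimes\bb Q$, which is smooth and connected by Lemma \ref{maps}. If $a+q$, with $a\in\mf S\otimes\Lambda$ and $q\in\mf Q$, centralizes $\mf S\otimes\Lambda$, then $[a,\mf S\otimes1]=0$. So $a=0$, and then $q=0$. Hence every nonzero superideal of $\mf C'$ meets $\mf S\otimes\Lambda$, and contains it by Lemma \ref{constant}.

We have $\bb C'=\bb A\rtimes\bb C$ with $\bb A=\bb S^Y\rtimes V$, and the composite $\bb C'\to\bb C\to\bb K$ satisfies (A1). Let $\bb M\unlhd\bb C'$ be smooth with $\mf A+\mf N\subseteq\mf M$. The morphism $\bb C\to\bb C'/\bb M$ has surjective differential, so it is a quotient morphism with smooth kernel. By (A2) this kernel is $\bb C$. Hence $\bb M=\bb C'$.
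\end{proof}

\subsection{Twisting by the Frobenius morphism}

For a module $M$ over an algebraic group, let $M^{[1]}$ be the module obtained by raising all matrix coefficients to the $p$-th power.

\begin{pr}\label{twist}
Let $\pi:\bb C\to\bb K$ be admissible. Suppose that $C$ is not solvable and that $\mf C$ has no nonzero purely odd superideal. Then there are a WAS-supergroup $\bb G$ and a quotient morphism $\varpi:\bb G\to\bb K$ with the following properties.
\begin{enumerate}
\item The differential $\mathrm d\varpi$ has nonzero kernel, and its image is $\mf O(\bb K)$.
\item On even parts, $\varpi=\pi\varepsilon$ for a quotient morphism $\varepsilon:G\to C$ with unipotent kernel. If $C$ is reductive, then $\varepsilon$ splits.
\item If $\mf C$ has a unique minimal superideal $\mf I$, and $\mf I$ is not abelian, then $\mf G$ has a unique minimal superideal, isomorphic to $\mf I\otimes\Lambda(n)$ for some $n$.
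\end{enumerate}
\end{pr}
\begin{proof}
\emph{Step 1: a module.} Let $\bb N=\ker\pi$. We need a representation $\rho:C\to\mathrm{GL}(E)$ such that
\begin{enumerate}
\item[(E1)] $\ker\rho$ is finite and contains $C_1$;
\item[(E2)] neither $E$ nor $\mf N\otimes E^*$ has a trivial composition factor.
\end{enumerate}
Choose a dominant weight $\lambda$ of $C/\mathrm R_u(C)$ that is nonzero on some coroot. For a fixed $C$-module $M$ and large $r$, the module $M\otimes L(p^r\lambda)$ has no trivial composition factor. This follows from Steinberg's tensor product theorem \cite[II.3.17]{J}, applied to the composition factors of $M$ over the simply connected covering of the derived group of $C/\mathrm R_u(C)$. So we may take $E=(E_0\oplus\Bbbk)^{[1]}\otimes L(p^r\lambda)$, with $E_0$ faithful and $r$ large. We extend $\rho$ to $\bb C$ through $\bb C/\bb C_1\simeq C/C_1$.

\emph{Step 2: an ambient supergroup.} Let $X$ be $E$ regarded as a purely odd vector supergroup, so that $\Lambda=\Bbbk[X]=\Lambda(E^*)$. Put
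\[\bb T=\{f\in\bb C^X\mid\pi\circ f\text{ is constant}\}=\bb C\ltimes\bb N^X_* .\]
By Lemma \ref{maps}, $\bb T$ is smooth and connected, and $\rho\circ f$ is constant for each $f\in\bb T$. The supergroup $X\rtimes\mathrm{GL}(E)$ of affine transformations of $X$ acts on $\bb T$ and does not change the constants $\pi\circ f$ and $\rho\circ f$. Hence both define homomorphisms on $\bb T\rtimes(X\rtimes\mathrm{GL}(E))$, and
\[\bb G^+=\{(f,x,a)\in\bb T\rtimes(X\rtimes\mathrm{GL}(E))\mid a=\rho\circ f\}\]
is a supersubgroup. As a superscheme it is $\bb T\times X$, so it is smooth and connected. Set $\varpi(f,x,a)=\pi\circ f$.

Let $\bb P\leq\bb G^+$ be given by $x=0$. The map $\varepsilon(f,0,a)=f(0)$ is a homomorphism $\bb P\to\bb C$ with kernel $\bb N^X_*$, and $\varpi=\pi\varepsilon$ on $\bb P$. It has the section $c\mapsto(c,0,\rho(c))$. Thus $G^+=P=C\ltimes U^+$ with $U^+$ unipotent. Since $\mathrm d\rho=0$, we have
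\[\mf G^+=E\oplus\mf P,\qquad\mf P=\mf C\oplus(\mf N\otimes\Lambda^+)\subseteq\mf C\otimes\Lambda .\]
Here $E$ is odd and acts by the constant vector fields, and $\mathrm d\varepsilon$ takes the constant term. The group $C$ acts on $E$ and on $\mf N\otimes E^*$ as in Step 1. The group $G^+$ acts on $\mf G^+/\mf P\simeq E$ through $\rho\varepsilon$.

\emph{Step 3: the choice of $\bb G$.} Let $C^t$ be the subgroup generated by the tori of $C$. It maps onto $C/\mathrm R_u(C)$, so (E2) remains true over $C^t$. Consider the smooth connected supersubgroups $\bb G\leq\bb G^+$ satisfying
\begin{equation}\label{family}
C^t\leq G,\qquad E\oplus(\mf N\otimes E^*)\subseteq\mf G,\qquad\varepsilon(\bb G\cap\bb P)=\bb C .
\end{equation}
One of them is $\bb G^+$. Let $\bb G$ be a minimal one. The space $\mathrm d\varepsilon(\mf G\cap\mf P)$ contains $\mf N=[E,\mf N\otimes E^*]$ and $\mf O(\bb C)$, so it equals $\mf C$ by (A1).

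For a nonzero superideal $\mf A$ of $\mf G$, it follows that $\bar{\mf A}=\mathrm d\varepsilon(\mf A\cap\mf P)$ is a superideal of $\mf C$. We claim that
\begin{equation}\label{dichotomy}
\bar{\mf A}\neq0\ \text{ if }\ \mf A\subseteq\mf P,\qquad\bar{\mf A}\supseteq\mf N\ \text{ if }\ \mf A\not\subseteq\mf P .
\end{equation}
The first statement is Lemma \ref{constant}(1). In the second case $\mf A$ contains an odd element $\partial+y$, with $0\neq\partial\in E$ and $y\in\mf P$. Choose $\xi\in E^*$ with $\partial(\xi)=1$. For homogeneous $u\in\mf N$, the element $[\partial+y,u\otimes\xi]\in\mf A\cap\mf P$ has constant term $\pm u$.

\emph{Step 4: $\bb G$ is WAS.} Let $\bb M\neq e$ be a smooth connected normal supersubgroup of $\bb G$. Suppose that $\mf M\subseteq\mf P$. By \eqref{dichotomy}, $\bar{\mf M}\neq0$, and by hypothesis it is not purely odd. So $\varepsilon(M)$ is a nontrivial smooth connected group. By (E1), $M$ acts nontrivially on $E\simeq\mf G/(\mf G\cap\mf P)$. But this module is a quotient of $\mf G_\od/\mf M_\od$, contrary to the normality criterion.

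Therefore $\mf M\not\subseteq\mf P$, and $\bar{\mf M}\supseteq\mf N$. The supergroup $\bb M\cap\bb P$ is smooth, because its even part is $M$. Its image under $\varepsilon$ is a smooth normal supersubgroup of $\bb C$ whose Lie superalgebra contains $\mf N$. By (A2), $\varepsilon(\bb M\cap\bb P)=\bb C$. Then $G=M(G\cap U^+)$, so $G/M$ is unipotent and $C^t\leq M$. In particular, $C^t$ acts trivially on $\mf G/\mf M$, and (E2) gives $E\oplus(\mf N\otimes E^*)\subseteq\mf M$.

Thus $\bb M$ satisfies \eqref{family}, and $\bb M=\bb G$ by minimality. Since $G$ maps onto $C$, the supergroup $\bb G$ is not solvable. Hence its solvable radical is trivial, and it is WAS.

\emph{Step 5: the remaining properties.} By \eqref{family}, the restriction of $\varpi$ to $\bb G$ is a quotient morphism. Its differential kills $E$ and has image $\mathrm d\pi(\mf C)$, which gives (1). Property (2) follows from $G\leq C\ltimes U^+$, because $C^t=C$ when $C$ is reductive.

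In (3) we have $\mf N\neq0$ by (A2), so $\mf I\subseteq\mf N$. As $\mf I$ is perfect, $\mf I\otimes\Lambda$ is generated by $\mf I\oplus(\mf I\otimes E^*)$, and it is a superideal of $\mf G$. By \eqref{dichotomy}, every nonzero superideal $\mf A$ of $\mf G$ has $\bar{\mf A}\supseteq\mf I$. Lemma \ref{constant}(2), applied to $\mf A\cap\mf P$, shows that $\mf A\supseteq\mf I\otimes\Lambda$.
\end{proof}

\begin{ex}\label{small}
The morphism $\mathrm{SL}_2\to e$ is admissible. Any nonzero direct sum $E$ of copies of $L(1)^{[1]}$ and $L(2)^{[1]}$ satisfies (E1) and (E2). Here $E\oplus(\mf{sl}_2\otimes E^*)$ generates $\mf G^+$, so $\bb G=\bb G^+$. Hence, for every odd $p$ and every $n\geq2$, there is a WAS-supergroup with
\[\mf G=(\mf{sl}_2\otimes\Lambda(n))\oplus\Bbbk\partial_1\oplus\dots\oplus\Bbbk\partial_n .\]
For $n=2$ it has dimension $6|8$ and even part $\mathrm{SL}_2\ltimes\mf{sl}_2$. The derived superideal $\mf{sl}_2\otimes\Lambda(n)$ lies in every nonzero superideal and is not simple. These examples also show that the Grassmann factor in Theorem \ref{structure} cannot be omitted for WAS-supergroups.
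\end{ex}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\bb K$ and $\bb S$ be smooth connected supergroups, with $\mf S$ simple. The following conditions are equivalent:
\begin{enumerate}
\item $\bb K\simeq\bb G/\bb H$, where $\bb G$ is a WAS-supergroup and $\bb H$ is not \'etale;
\item $\bb K$ has no nontrivial oddly generated quotient;
\item there are $\bb G$ and $\bb H$ as in $(1)$, such that $\mf G/\mf H=\mf O(\bb K)$ and $\mf G$ has a unique minimal superideal, isomorphic to $\mf S\otimes\Lambda(n)$ for some $n$.
\end{enumerate}
If these conditions hold and $\bb K$ is not solvable, then in $(1)$ one can choose $\bb H$ with $H_{red}$ unipotent. Finally, $\bb K$ is a quotient of a WAS-supergroup if and only if it is WAS or satisfies $(2)$.
\end{theorem}
\begin{proof}
Assume (1), and let $\bb G/\bb M$ be an oddly generated quotient of $\bb K$. By Lemma \ref{odd}, $\bb M$ is smooth. Its identity component $(M^0,\mf M_\od)$ is normal, and it is nontrivial because $\mf M\supseteq\mf H\neq0$. Hence $\bb M=\bb G$, which proves (2).

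Assume (2). Lemmas \ref{admissible} and \ref{wreath} give an admissible morphism $\bb C'\to\bb K$, such that $\mf S\otimes\Lambda(m)$ is the only minimal superideal of $\mf C'$. In particular, $\mf C'$ has no nonzero purely odd superideal, and $C'$ is not solvable by (F1). Proposition \ref{twist} gives (3), and (3) contains (1).

If $\bb K$ satisfies (2) and is not solvable, then it is not oddly generated. So Proposition \ref{twist} applies directly to the covering of Proposition \ref{cover}. Statement (2) of each proposition shows that $H_{red}$ is unipotent.

For the last statement, let $\bb G$ be WAS and $\bb H$ \'etale. The preimage of a nontrivial smooth connected normal supersubgroup of $\bb G/\bb H$ is smooth and has nontrivial identity component, so it equals $\bb G$. Since $\bb G/\bb H$ is not solvable, it is WAS.
\end{proof}

\begin{cor}
\begin{enumerate}
\item A smooth connected split supergroup $\bb K$ is a quotient of a WAS-supergroup if and only if the $K$-module $\mf K_\od$ has no nonzero trivial quotient. In particular, every smooth connected affine algebraic group is such a quotient.
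\item Let $m,n\geq1$ and $m+n\geq3$. Then $\mathrm{GL}(m|n)$ is a quotient of a WAS-supergroup if and only if $p\mid(m-n)$.
\end{enumerate}
\end{cor}
\begin{proof}
Quotients of a split supergroup are split, and a split supergroup is oddly generated exactly when its even part is trivial. Thus (1) follows from the normality criterion.

By \cite[Lemma 2.8]{BZ}, every proper superideal of $\mf{sl}(m|n)$ consists of scalar matrices. If $p\nmid(m-n)$, then the quotient $\mathrm{PGL}(m|n)$ has the simple Lie superalgebra $\mf{sl}(m|n)$ and is oddly generated. Also, $\mathrm{GL}(m|n)$ is not WAS.

Let $p\mid(m-n)$, and let $\mathrm{GL}(m|n)/\bb M$ be oddly generated. By Lemma \ref{odd}, $\bb M$ is smooth and $\mf M$ contains an even matrix of nonzero supertrace. This matrix is not scalar, so $\mf M_\od\neq0$. Hence $\mf M\supseteq\mf{sl}(m|n)$, and $\bb M=\mathrm{GL}(m|n)$.
\end{proof}

\begin{cor}
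Let $\bb S$ be smooth and connected, with $\mf S$ simple and $\mf S_\od\neq0$. Let $A$ be the reduced identity component of the group of even automorphisms of $\mf S$. Then $\mf S$ is a proper quotient of the Lie superalgebra of some WAS-supergroup if and only if $\dim A>\dim\mf S_\ev$.
\end{cor}
\begin{proof}
The adjoint action of $S$ shows that $\mf S_\ev$ is a $p$-subalgebra of $\Lie(A)$. So the pair $(A,\mf S_\od)$ defines a smooth connected supergroup $\bb A$, with $\mf O(\bb A)=\mf S\subseteq\mf A\subseteq\mf{Der}(\mf S)$. Every nonzero superideal of $\mf A$ contains $\mf S$. If $\mf A\neq\mf S$, then Lemma \ref{odd} shows that $\bb A$ has no nontrivial oddly generated quotient, and Theorem \ref{main}(3) applies.

Let $\mf A=\mf S$, and suppose that $\mf G/\mf J\simeq\mf S$ with $\bb G$ WAS. Only finitely many superideals of $\mf G$ have simple quotient, so $\mf J$ is stable. We obtain a morphism $\bb G\to\bb A$ with surjective differential. Its kernel is proper and smooth, with Lie superalgebra $\mf J$. Hence $\mf J=0$.
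\end{proof}

\section{Even parts of WAS-supergroups}

The next construction combines the odd Takiff superalgebra (see, for example, \cite{SSV}) with the bracket of \cite[Proposition 2.26]{BZ}. For $G=\mathrm{GL}_2$, pairs of this kind occur in \cite{Z}.

\begin{pr}\label{takiff}
Let $G$ be a non-solvable smooth connected group with Lie algebra $\mf g$. Suppose that there are a character $\chi$ and a $G$-invariant element $z\in\mf g$ with $\mathrm d\chi(z)\neq0$. Then $G$ is the even part of a WAS-supergroup.
\end{pr}
\begin{proof}
Let $E_0$ be a faithful $G$-module and $m$ a positive multiple of $p$. Define the $G$-modules
\[\Bbbk\partial=\chi^{-m},\quad\mf g\xi=\mf g\otimes\chi^m,\quad E=(E_0\oplus\Bbbk)^{[1]}\otimes\chi^m,\quad V=\Bbbk\partial\oplus\mf g\xi\oplus E\oplus E^* .\]
The action on $E$ has finite kernel. As $\chi$ has infinite order, we can choose $m$ so that $V$ has no trivial composition factor. Define a symmetric bracket by
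\[[\partial,x\xi]=x,\qquad[u,u^*]=u^*(u)z\qquad(x\in\mf g,\ u\in E,\ u^*\in E^*),\]
and let all other brackets of summands be zero. It is equivariant and has zero kernel. The algebra $\mf g$ acts trivially on $\Bbbk\partial\oplus E\oplus E^*$ and by the adjoint action on $\mf g\xi$. For $v=a\partial+x\xi+u+u^*$ we get
\[[[v,v],v]=2[ax+u^*(u)z,\,x]\xi=0 .\]
So $(G,V)$ is a Harish-Chandra pair, and the corresponding supergroup is not solvable.

Let $(H,W)$ be a nontrivial normal subpair with $H$ smooth and connected. Since the bracket has zero kernel, $H\neq e$. Hence $H$ acts nontrivially on $E$, so $W\cap E\neq0$ and $z\in\Lie(H)$. Then $\chi(H)=\mathrm G_m$, so $\partial\in W$ and $\Lie(H)\supseteq[\partial,\mf g\xi]=\mf g$. Thus $H=G$. Finally, $V/W$ is a trivial $G$-module, and therefore $W=V$.
\end{proof}

\begin{theorem}\label{even}
Let $K$ be a smooth connected group.
\begin{enumerate}
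\item If $K$ is reductive, then $K\simeq G/\mathrm R_u(G)$ for some WAS-supergroup $\bb G$ if and only if $K$ is not a torus.
\item The group $K\times\mathrm G_m$ is the even part of a WAS-supergroup if and only if $K$ is not solvable.
\item If $K$ has a nontrivial character, then it is the quotient of a WAS-supergroup by a finite normal supersubgroup if and only if it is not solvable.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case the condition is necessary by (F1). For (1), apply Proposition \ref{twist} to the admissible morphism $K\to e$. We get $G=K\ltimes U$, where $U$ is unipotent, and $U$ is smooth and connected because $G$ is. For (2), apply Proposition \ref{takiff} to the second projection $\chi$ and a generator $z$ of $\Lie(\mathrm G_m)$.

For (3), write $K=K_0^{(1)}$ and choose a character $\chi_0$ of $K_0$ that is not a $p$-th power. Then $\mathrm d\chi_0\neq0$, so the group
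\[G=\{(g,t)\in K_0\times\mathrm G_m\mid\chi_0(g)=t^p\}\]
is smooth. It is a central extension of $K_0$ by $\mu_p$, hence connected. Proposition \ref{takiff} applies to $\chi(g,t)=t$ and a generator $z$ of $\Lie(\mu_p)$. For the resulting supergroup, the quotient morphism $\bb G\to\bb G/\bb G_1\simeq G^{(1)}\to K$ has finite kernel.
\end{proof}

\begin{ex}\label{no finite}
The group $\mathrm{SL}_2\times\mathrm G_a$ is not the quotient of a WAS-supergroup by a finite supersubgroup. So the hypothesis in Theorem \ref{even}(3) cannot be dropped, and the kernel in Theorem \ref{main} cannot always be finite, even for non-solvable $\bb K$.

Suppose that $(G,V)$ is the pair of such a WAS-supergroup. Its derived group $S=\mathcal D(G)$ is almost-simple of type $\mathrm A_1$ and has no nontrivial unipotent normal subgroup. Hence $G=S\times U$ with $U\simeq\mathrm G_a$. Let $\beta$ be the $\mf{sl}_2$-component of the bracket and $R$ its kernel. The subpair $(U,R)$ is not normal, so $U$ acts nontrivially on $V^0=V/R$.

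Let $V^{i+1}$ be spanned by the spaces $(u-1)V^i$, $u\in U(\Bbbk)$. Let $W\subseteq V^1$ be the last nonzero term, and put $T=V^0/V^1$. The $S$-module $T$ has no nonzero trivial quotient, and $W$ is a sum of quotients of $T$. Hence $\dim W>1$.

Since $\beta$ is $U$-invariant, $\beta(W,V^1)=0$. Each nonzero $w\in W$ therefore gives a nonzero map $A=\beta(w,-):T\to\mf{sl}_2$. The Jacobi identity yields $A(v)v=0$ in $T$, and so $A(v)v'=-A(v')v$. The algebra $\mf{sl}_2$ acts faithfully on $T$. Otherwise it would kill both $T$ and $W$, and $\beta(W,T)$ would be central.

A nonzero element $A(v)$ kills $\ker A+\Bbbk v$, so its rank on $T$ is less than $\rk A$. This excludes $\rk A=1$. It also excludes $\rk A=2$, since every plane in $\mf{sl}_2$ contains a nonzero semisimple element, whose nonzero eigenvalues on $T$ come in pairs $\pm a$. Thus $A$ is surjective, and the identity above shows that $\ker A=T^{\mf{sl}_2}$. So $W$ is a linear space of maps $T/T^{\mf{sl}_2}\to\mf{sl}_2$ in which every nonzero element is invertible. As $\Bbbk$ is algebraically closed, $\dim W=1$, a contradiction.
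\end{ex}

\end{document}
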